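\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{\textbf{\Large FREE BOL LOOPS AND FREE BRUCK LOOPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct the free objects in the variety of all Bol loops, give a canonical form for their elements and solve their word problem. Both in this variety and in exponent two, subloops of free loops are free, and every free loop of finite rank at least two has an automorphism that is not tame. This proves one conjecture of Grishkov, Rasskazova and Souza dos Anjos and refutes another. We also realize the finitely generated free Bruck loops inside free pro-$p$ groups, $p$ odd.
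\end{abstract}

\section{Introduction}

A \emph{loop} is a set with a multiplication and a two-sided identity $1$ in which all the maps $x\mapsto ax$ and $x\mapsto xa$ are bijective. It is a \emph{(right) Bol loop} if
\[
x((yz)y)=((xy)z)y
\]
holds identically, and a \emph{Bruck loop} if moreover $(xy)^{-1}=x^{-1}y^{-1}$. We write ${\bf B}$ for the variety of all Bol loops and ${\bf B}_2$ for the subvariety defined by $x^2=1$. The variety of Bruck loops lies between them.

Subloops of absolutely free loops are known to be free (see \cite{Br}), and the automorphisms of finitely generated free Steiner loops are tame \cite{GRRS}. For Bol loops, the closest earlier work is that of Grishkov, Rasskazova and Souza dos Anjos \cite{GRS}. They constructed the finitely generated free loops of ${\bf B}_2$, found a palindromic canonical form for their elements and determined their nuclei. They conjectured that subloops of these loops are free \cite[Conjecture 6.1]{GRS} and that all their automorphisms are tame \cite[Conjecture 6.2]{GRS}.

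Here we remove the hypothesis on the exponent and decide both conjectures. We construct the free loop on any set, in ${\bf B}$ and in ${\bf B}_2$, obtain a canonical form and an algorithm for the word problem, and prove that all subloops are free (Theorem \ref{main}). In every finite rank at least two we exhibit an automorphism that is not tame (Theorem \ref{wild}). Finally, we show that for odd $p$ the generators of a free pro-$p$ group of finite rank generate a free Bruck loop under $a\circ b=(ba^2b)^{1/2}$ (Theorem \ref{bruck}). Hence free Bruck loops are residually finite and have solvable word problem.

Instead of rewriting non-associative words, we adjoin involutions to a group action one at a time, keeping two-point stabilizers trivial. This idea comes from the constructions of sharply $2$-transitive groups by Rips, Segev and Tent \cite{RST} and by Tent and Ziegler \cite{TZ}. The operation $\circ$ is Glauberman's \cite{Gl}, and it is studied in pro-$p$ groups in \cite{Ca}. The result on Bruck loops relies on a theorem of Jaikin-Zapirain \cite{JZ}. The other results need only basic Bass--Serre theory.

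\section{Preliminaries}

Maps act on the right, and $g^h=h^{-1}gh$. In a loop $L$, we let $a\backslash b$ be the solution of $ax=b$, put $aR_b=ab$, and write $Mlt_r(L)=\gen{R_b\mid b\in L}$. In a Bol loop powers are well defined, and $R_bR_cR_b=R_{(bc)b}$ and $R_{b^k}=R_b^k$ for $k\in\mathbb Z$ \cite{Ro}.

Up to the end of Section \ref{secwild}, ${\bf V}$ is either ${\bf B}$ or ${\bf B}_2$. If ${\bf V}={\bf B}$ (the \emph{signed case}), every set of points is divided into positive and negative points, and a pair of points is \emph{admissible} if their signs differ. If ${\bf V}={\bf B}_2$ (the \emph{unsigned case}), all references to signs are to be ignored, $a^+$ and $a^-$ denote the same point, and all pairs, including $(p,p)$, are admissible.

\begin{defi}
A \emph{net} is a nonempty set $\Omega$ of points with a nonempty set $\Lambda$ of sign-reversing permutations, called \emph{reflections}, such that:

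(i) $\lambda^2=1$ and $\lambda^\mu\in\Lambda$ for all $\lambda,\mu\in\Lambda$;

(ii) for each admissible pair $(p,q)$, exactly one reflection maps $p$ to $q$. It is called the \emph{join} $p\vee q$.

In the unsigned case we also require $1\in\Lambda$. An \emph{origin} consists of a positive point $o^+$ and a negative point $o^-$ (a single point in the unsigned case).
\end{defi}

A loop $L\in{\bf V}$ gives a net $N(L)$ with points $a^\pm$ $(a\in L)$, origin $1^\pm$ and reflections $\lambda_b$ $(b\in L)$, where
\begin{equation}\label{action}
a^+\lambda_b=(ab)^-,\qquad a^-\lambda_b=(ab^{-1})^+ .
\end{equation}
Indeed, $\lambda_b^2=1$, and
\begin{equation}\label{rules}
\lambda_b\lambda_c\lambda_b=\lambda_{(bc^{-1})b},\qquad a^+\vee b^-=\lambda_{a\backslash b}.
\end{equation}
The converse is a form of the Baer correspondence (cf.\ \cite{As}).

\begin{lem}\label{baer}
Every net with an origin is of the form $N(L)$, with $L\in{\bf V}$ and $o^\pm=1^\pm$.
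\end{lem}
\begin{proof}
Let $L$ be the set of positive points and $\sigma=o^+\vee o^-$. For $b\in L$ put $b^+=b$, $b^-=b\sigma$ and $\lambda_b=o^+\vee b^-$. Define $ab=a\lambda_b\sigma$. By (ii), $L$ is a loop with identity $o^+$. The permutation $R_bR_cR_b=(\lambda_b\sigma\lambda_c\sigma\lambda_b)\sigma$ is a right translation by (i). It maps $o^+$ to $(bc)b$, so $L$ is a Bol loop. In the unsigned case $\sigma=1$, and so $R_b^2=1$.
\end{proof}

As in \cite{GRS}, a \emph{free $2$-group} is a free product of (possibly zero) groups of order two. Each of its involutions is conjugate to a generator. By the Kurosh theorem, a subgroup generated by involutions is again a free $2$-group, and so is its intersection with any free factor.

Let $G'=G*\gen\tau$, with $\tau$ of order two. Then $G'$ acts on the tree with vertices $Gg$ and edges $\{Gg,G\tau g\}$. The stabilizer of $v=Gg$ is $G_v=G^g$. The only nontrivial element preserving the edge $\{Gg,G\tau g\}$ is $\tau^g$, which reverses it. \emph{We identify this edge with $\tau^g$.}

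\begin{lem}\label{domain}
Let $A\le G'$ be generated by involutions. There are a subtree $\mathcal D$ containing the vertex $G$ and a set $\mathcal M$ of edges such that:

(a) $\mathcal D$ contains exactly one vertex of each $A$-orbit of vertices, and every $A$-orbit of edges meets $\mathcal D$ or $\mathcal M$;

(b) no edge of $\mathcal D$ lies in $A$, while each edge of $\mathcal M$ lies in $A$ and has an end in $\mathcal D$;

(c) $A$ is the free product of the groups $A\cap G_v$ $(v\in\mathcal D)$ and $\gen\lambda$ $(\lambda\in\mathcal M)$.
\end{lem}
\begin{proof}
The group $A$ acts on the barycentric subdivision with trivial edge stabilizers. The fundamental group of the quotient graph is a free quotient of $A$, so it is trivial. Thus the quotient is a tree. Lift it through the vertex $G$. Then $A$ is the free product of the stabilizers of the vertices of the lift \cite[I.4, I.5]{Se}. If the midpoint of an edge $\lambda$ lies in the lift, it has valency one there when $\lambda\in A$, and two otherwise. The edges of the first kind form $\mathcal M$, and the rest of the lift is $\mathcal D$.
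\end{proof}

\section{Construction of complete frames}

\begin{defi}
A \emph{frame} $P=(G,\Omega)$ is a free $2$-group $G$ acting on a possibly empty set $\Omega$ of points, with involutions reversing signs, such that:

(F1) no nontrivial element of $G$ fixes two distinct points;

(F2) no involution of $G$ fixes a point.

The \emph{reflections} of $P$ are the involutions of $G$, together with $1$ in the unsigned case. A pair $(p,q)$ is \emph{joined} if some reflection maps $p$ to $q$. The frame is \emph{complete} if all admissible pairs are joined.
\end{defi}

By (F1), an element interchanging two distinct points is an involution. By (F1) and (F2), at most one reflection joins a given pair. Hence a complete frame with an origin is a net, and it has a loop by Lemma \ref{baer}.

\begin{defi}
A \emph{morphism} from $P$ to a net $N=(\Omega_N,\Lambda)$ is a homomorphism $G\to\gen\Lambda$ taking involutions into $\Lambda$, together with an equivariant sign-preserving map $\Omega\to\Omega_N$. A set $Y$ of points and involutions of $P$ is a \emph{basis} if:

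(i) for every net $N$, every map sending the points of $Y$ to points of $N$ of the same sign, and the involutions of $Y$ to reflections, extends to a unique morphism $P\to N$;

(ii) every $G$-orbit of points meets $Y$.
\end{defi}

Interchanging the signs in a net gives a net. So an isomorphism of frames carries bases to bases even if it reverses all signs. In particular $Yg$ is a basis for every $g\in G$, where $g$ acts on involutions by conjugation. By (ii), \emph{if a frame has a basis, then each of its points lies in some basis.}

\begin{lem}\label{free}
If a complete frame $P$ has a basis $Y$ containing its origin, then its loop $L$ is free in ${\bf V}$, with one free generator $b$ for each element $b^+$, $b^-$ or $\lambda_b$ of $Y\setminus\{o^\pm\}$.
\end{lem}
\begin{proof}
Let $L'\in{\bf V}$. A morphism $P\to N(L')$ with $o^\pm\mapsto1^\pm$ preserves joins. Hence it has the form $b^\pm\mapsto(b\varphi)^\pm$, $\lambda_b\mapsto\lambda_{b\varphi}$, and $\varphi\colon L\to L'$ is a homomorphism by \eqref{action}. Conversely, given a homomorphism $\varphi$, send each free generator $\lambda_t$ of $G$ to $\lambda_{t\varphi}$. By \eqref{rules}, every $\lambda_b$ is then sent to $\lambda_{b\varphi}$, and we obtain such a morphism. The claim now follows from the definition of a basis.
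\end{proof}

Let $(p,q)$ be an admissible pair that is not joined in $P=(G,\Omega)$; in particular $p\ne q$. Put $G'=G*\gen\tau$, and let $\Omega'$ be the quotient of the induced $G'$-set $\Omega\times_GG'$ by the relations $p\tau g=qg$ $(g\in G')$. We write $P[\tau]=(G',\Omega')$.

The induced set consists of one copy $\Omega_v=\Omega g$ of $\Omega$ for each vertex $v=Gg$ of the tree. Across each edge $\lambda=\tau^g$, the relations glue two points of one copy bijectively to two points of the other. The resulting pair is $e(\lambda)=\{pg,qg\}$, and $\lambda$ interchanges its points. Since we glue along a tree, each $\Omega_v$ embeds in $\Omega'$, and
\begin{equation}\label{glue}
\Omega_u\cap\Omega_v=\bigcap_{\lambda\in[u,v]}e(\lambda)\qquad(u\ne v),
\end{equation}
where $[u,v]$ is the path from $u$ to $v$. Each $P_v=(G_v,\Omega_v)$ is a copy of $P$.

\begin{lem}\label{ext}
$P[\tau]$ is a frame, and every morphism from $P$ to a net extends uniquely to $P[\tau]$.
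\end{lem}
\begin{proof}
Distinct edges at a common vertex have distinct pairs. Otherwise some $1\ne g\in G$ would preserve $\{p,q\}$. By (F1) it would interchange $p$ and $q$, and so join them.

For $r\in\Omega'$, the vertices $v$ with $r\in\Omega_v$ form a subtree $T_r$, by \eqref{glue}. Let $g\in G'$ fix two distinct points $r,s$. Then $g$ preserves $T_r$ and $T_s$. By the previous paragraph there are three cases.

(i) $T_r\cap T_s$ is empty. Then $g$ fixes every vertex of the shortest path between these subtrees, so $g=1$.

(ii) $T_r\cap T_s$ is a single vertex $v$. Then $g\in G_v$, and $g=1$ by (F1) for $P_v$.

(iii) $T_r\cap T_s$ is a single edge $\lambda$. Then $g\in\gen\lambda$, and $\lambda$ interchanges $r$ and $s$, so $g=1$.

This proves (F1). Suppose that an involution $\mu$ fixes $r$, and take $v\in T_r$. The midpoint of $[v,v\mu]\subset T_r$ is fixed by $\mu$. If it is a vertex $w$, then (F2) fails in $P_w$. Otherwise $\mu$ is an edge and $r\in e(\mu)$, so $r\mu\ne r$. This proves (F2).

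An extension of a morphism must send $\tau$ to the join of the images of $p$ and $q$. This choice respects the defining relations of $G'$ and $\Omega'$. It sends involutions to reflections, as each involution is conjugate to $\tau$ or into $G$.
\end{proof}

A \emph{tower} over a set $Z$ of points is a sequence $P_\alpha=(G_\alpha,\Omega_\alpha)$, indexed by the ordinals $\alpha\le\gamma$, with $P_0=(1,Z)$, $P_{\alpha+1}=P_\alpha[\tau_\alpha]$, and unions at limit ordinals.

\begin{cor}\label{tower}
Each term $P_\alpha$ of a tower is a frame with basis $Z$, and $G_\alpha$ is the free product of the $\gen{\tau_\beta}$, $\beta<\alpha$. Every tower can be continued to a complete frame.
\end{cor}
\begin{proof}
The first statement follows from Lemma \ref{ext} by induction. For the second, well-order the admissible pairs of the last term and join them in turn, skipping those that are already joined. Repeat this $\omega$ times and take the union.
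\end{proof}

\section{Proof that closed subframes have a basis}

A \emph{subframe} of $P=(G,\Omega)$ is a pair $S=(A,\Sigma)$, where $A\le G$ is generated by involutions and $\Sigma\subset\Omega$ is $A$-invariant. It is \emph{closed} if $A$ contains every reflection of $P$ that joins two points of $\Sigma$. Intersections are taken componentwise.

\begin{lem}\label{step}
Suppose that every closed subframe of $P$ has a basis, and let $S=(A,\Sigma)$ be a closed subframe of $P[\tau]$. Then every basis of $S\cap P$ extends to a basis of $S$.
\end{lem}
\begin{proof}
Take $\mathcal D$ and $\mathcal M$ as in Lemma \ref{domain}. Each $S_v=S\cap P_v$ is a closed subframe of $P_v$, so it has a basis. If $\lambda$ is an edge of $\mathcal D$, then $\lambda\notin A$. As $S$ is closed, this gives
\begin{equation}\label{one}
|e(\lambda)\cap\Sigma|\le1 .
\end{equation}
If $\lambda\in\mathcal M$, then $\lambda\in A$, so $e(\lambda)$ is contained in $\Sigma$ or disjoint from it.

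We claim that a morphism from $S$ to a net $N$ amounts to a family of morphisms $\varphi_v\colon S_v\to N$ $(v\in\mathcal D)$ and of reflections $\bar\lambda$ of $N$ $(\lambda\in\mathcal M)$ such that:

(i) if $\lambda=\{u,v\}$ is an edge of $\mathcal D$, then $\varphi_u$ and $\varphi_v$ agree on $e(\lambda)\cap\Sigma$;

(ii) if $\lambda\in\mathcal M$ has the end $v\in\mathcal D$ and $e(\lambda)=\{r,s\}\subset\Sigma$, then $\bar\lambda=r\varphi_v\vee s\varphi_v$.

A morphism clearly gives such data and is determined by them. Conversely, by Lemma \ref{domain}(c) the data define a homomorphism $\rho$ on $A$ that takes involutions to reflections. For $v\in\mathcal D$ and $a\in A$, define a map on $\Sigma\cap\Omega_{va}$ by
\[
ra\mapsto(r\varphi_v)(a\rho)\qquad(r\in\Sigma\cap\Omega_v).
\]
It depends only on the vertex $va$, since $\varphi_v$ is equivariant. By (i) and (ii), these maps agree across the edges of $\mathcal D$ and $\mathcal M$, and hence across all edges. By \eqref{glue} they combine to an equivariant map on $\Sigma$. The claim is proved.

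Root $\mathcal D$ at the vertex $G$, and for this vertex let $Y_v=Y_v'$ be the given basis. For any other $v\in\mathcal D$, let $\lambda(v)$ be the first edge of the path from $v$ to the root. If $e(\lambda(v))\cap\Sigma$ is empty, let $Y_v=Y_v'$ be any basis of $S_v$. Otherwise this set is a single point $r_v$, by \eqref{one}. Then choose a basis $Y_v$ of $S_v$ containing $r_v$, and put $Y_v'=Y_v\setminus\{r_v\}$. Let
\[
Y=\bigcup_{v\in\mathcal D}Y'_v\ \cup\ \{\lambda\in\mathcal M\mid e(\lambda)\cap\Sigma=\emptyset\}.
\]
This union is disjoint, by \eqref{glue} and Lemma \ref{domain}(c). Given values on $Y$, induction on the distance from the root yields a unique family $(\varphi_v)$ that has these values and satisfies (i). The missing reflections $\bar\lambda$ are then prescribed by (ii). So the values extend to a unique morphism.

Finally, each point of $S_v$ is $A$-equivalent to a point of $Y_v'$ or to $r_v$, and $r_v$ also belongs to the vertex next closer to the root. By the same induction, every $A$-orbit in $\Sigma$ meets $Y$.
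\end{proof}

\begin{prop}\label{closed}
Every closed subframe $S=(A,\Sigma)$ of a term $P_\gamma$ of a tower over $Z$ has a basis containing $\Sigma\cap Z$.
\end{prop}
\begin{proof}
We use induction on $\gamma$. Each $S\cap P_\alpha$ is a closed subframe of $P_\alpha$, and we build an increasing sequence of bases $Y_\alpha$ of these frames. Put $Y_0=\Sigma\cap Z$. For $\alpha<\gamma$, the induction hypothesis and Lemma \ref{step} extend $Y_\alpha$ to $Y_{\alpha+1}$. At a limit ordinal, the union of the earlier bases is a basis of the union of the frames.
\end{proof}

\section{Main theorem}

Given a set $X$, let $Z=\{o^+,o^-\}\cup\{x^-\mid x\in X\}$. Take a tower over $Z$ that begins by joining $o^+$ to $o^-$ (in the signed case) and to each $x^-$. This is possible, since each of these pairs lies in two different orbits when its turn comes. Continue the tower to a complete frame $P=(G,\Omega)$. Let $F=F(X)$ be its loop and $\sigma=o^+\vee o^-$. Products without brackets in a loop are bracketed from the left.

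\begin{thm}\label{main}
Let ${\bf V}$ be ${\bf B}$ or ${\bf B}_2$.

(a) $F$ is the free loop of ${\bf V}$ on $X$.

(b) There is a set $T$, with $X\subset T\subset F$, such that $Mlt_r(F)$ is the free group (for ${\bf B}$) or the free $2$-group (for ${\bf B}_2$) on the $R_t$, $t\in T$. Every element of $F\setminus\{1\}$ is uniquely of the form
\[
t_1^{k_1}t_2^{k_2}\cdots t_m^{k_m}\cdots t_2^{k_2}t_1^{k_1},\qquad t_i\in T,\quad t_i\ne t_{i+1},
\]
where $k_i\in\mathbb Z\setminus\{0\}$ for ${\bf B}$ and $k_i=1$ for ${\bf B}_2$.

(c) The word problem of $F$ is solvable: one can decide whether a given loop identity holds in ${\bf V}$.

(d) Every subloop of $F$ is free in ${\bf V}$.
\end{thm}

For ${\bf B}_2$ and finite $X$, parts (a)--(c) are essentially the results of \cite{GRS}, and (d) is their Conjecture 6.1.

\begin{proof}
(a) Apply Corollary \ref{tower} and Lemma \ref{free}. Note that this works for every tower over $Z$ that ends in a complete frame.

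(b) Let $T$ consist of the $t\ne1$ for which $\lambda_t$ is one of the adjoined involutions. We may assume $X\ne\emptyset$. In the unsigned case $R_b=\lambda_b$, and $G=Mlt_r(F)$ by (F1). The reflections are exactly the reduced palindromes in the generators.

In the signed case, the sign-preserving subgroup of $G$ is free on the $\lambda_t\sigma$, $t\in T$. It acts faithfully on the positive points by (F1), with $\lambda_b\sigma$ acting as $R_b$. So it is $Mlt_r(F)$. An element $g$ of this group is a right translation if and only if $g\sigma$ is an involution, that is, $g^\sigma=g^{-1}$. Since $\sigma$ inverts each $R_t$, this says that the reduced word $g$ is a palindrome.

In both cases, $b\mapsto R_b$ is a bijection onto the reduced palindromes, and $b=1R_b$ gives the canonical form.

(c) We may assume that $X$ is finite. For a finite tower over $Z$, view $\Omega_\alpha$ as a graph with an edge of colour $\tau_\beta$ between $r$ and $r\tau_\beta$, for each $\beta<\alpha$. Call a finite subgraph $\Delta\supset Z$ a \emph{core} if the whole graph arises from $\Delta$ by attaching trees at its vertices. Each point is then uniquely described by a vertex of $\Delta$ and a reduced word that is empty or starts with a colour missing in $\Delta$ at that vertex. So we can compute the action, compare points, and enlarge $\Delta$ to contain given points.

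The set $Z$ is a core of $P_0$. If a core of $P_\alpha$ contains the pair $p,q$ to be joined, then adding the edge $\{p,q\}$ of colour $\tau_\alpha$ gives a core of $P_{\alpha+1}$. Indeed, the $G_{\alpha+1}$-set described by the new graph has the same generators (the vertices) and defining relations (the edges) as $\Omega_{\alpha+1}$.

Reduced paths between vertices of $\Delta$ stay in $\Delta$. Hence distinct $p,q\in\Delta$ are joined if and only if some word $w$ can be read in $\Delta$ from both $p$ and $q$ so as to reach the two ends of one edge. If that edge has colour $\tau$, the join is $w\tau w^{-1}$. This is a search in the finite set of pairs of vertices of $\Delta$.

By \eqref{action} and \eqref{rules}, a loop word is evaluated by forming finitely many joins and applying them to points. Evaluate two given words in this way, extending the tower whenever a required pair is not yet joined. The resulting finite tower can be continued to a complete frame, whose loop is free. So the words are equal in $F$ exactly when the two computed points coincide.

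(d) For a subloop $L$, let $A=\gen{\lambda_b\mid b\in L}$ and $\Sigma=\{b^\pm\mid b\in L\}$. By \eqref{action} and \eqref{rules}, $(A,\Sigma)$ is a closed subframe of $P$. It is complete, and its loop is $L$. By Proposition \ref{closed} it has a basis containing $o^\pm$, and Lemma \ref{free} applies.
\end{proof}

We can now list all the associating triples of $F$.

\begin{cor}
In $F$ we have $(ab)c=a(bc)$ if and only if $a=1$ or $b$ and $c$ are powers of one element. In particular, all three nuclei of $F$ are trivial when $|X|\ge2$.
\end{cor}
\begin{proof}
The condition is clearly sufficient. If $(ab)c=a(bc)$ and $a\ne1$, then $R_bR_cR_{bc}^{-1}$ fixes $1$ and $a$, so $R_bR_c=R_{bc}$ by (F1). Reversing words gives $R_cR_b=R_{bc}$. Commuting involutions of a free $2$-group are equal. Commuting nontrivial elements of a free group are powers of one element, and a root of a palindrome is a palindrome because roots are unique. This proves the first claim. The second follows, since no nontrivial $R_b$ commutes with $R_x$ for two different $x\in X$.
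\end{proof}

\section{An automorphism that is not tame}\label{secwild}

Fix the free set of generators $X=\{x_1,\dots,x_n\}$ of $F$, with $n\ge2$. An \emph{elementary} automorphism fixes all generators but one, say $x_i$, and sends $x_i$ to $x_iv$, $vx_i$ or $x_i^{-1}$, where $v\in\gen{X\setminus\{x_i\}}$. The elements of the group they generate are called \emph{tame}. For ${\bf B}_2$ these are the elementary automorphisms attached to $X$ in \cite{GRS}. Put
\[
w=\prod_{i=2}^n(R_{x_1}R_{x_i}^{-1})^2,\qquad u=(1w)^{-1},
\]
and let $\theta$ be the endomorphism of $F$ given by
\[
x_i\theta=(ux_i^{-1})u\qquad(i=1,\dots,n).
\]
For example, in rank two and exponent two, $u=((x_1x_2)x_1)x_2$ and $x_i\theta=(ux_i)u$.

\begin{lem}\label{auto}
$\theta$ is an automorphism.
\end{lem}
\begin{proof}
Let $w'=\prod_{i=2}^n(R_{x_1}^{-1}R_{x_i})^2$ and $u'=1w'^{-1}$, and define $\psi$ by $x_i\psi=(u'x_i^{-1})u'$. We have $R_{x_i\theta}=R_uR_{x_i}^{-1}R_u$, so substituting $x_i\theta$ for $x_i$ turns $w'$ into $R_u^{-1}wR_u$. Hence
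\[
u'\theta=1R_u^{-1}w^{-1}R_u=u^{-1}w^{-1}R_u=u.
\]
Likewise, substituting $x_i\psi$ for $x_i$ turns $w$ into $R_{u'}w'R_{u'}^{-1}$, so $u^{-1}\psi=u'w'R_{u'}^{-1}=u'^{-1}$. By \eqref{rules}, the map $c\mapsto(bc^{-1})b$ is its own inverse for each $b$. Therefore $\psi\theta$ and $\theta\psi$ fix every $x_i$.
\end{proof}

All free sets of generators of $F$ have $n$ elements, as one sees by counting homomorphisms to $\mathbb Z/2$. Call a reflection of $P$ \emph{thin} if it is conjugate in $G$ to some $\lambda_a$, where $a$ lies in the subloop generated by $n-1$ members of some free set of generators. The group $Aut(F)$ acts on $P$ and preserves thinness.

\begin{lem}\label{thick}
$\lambda_u$ is not thin.
\end{lem}
\begin{proof}
Let $U=\mathbb F_2^n$, with basis $e_1,\dots,e_n$, and let $C=\bigoplus_{0\ne y\in U}U/\gen y$. Let $f(x,y)$ be the image of $x$ in the summand indexed by $y$, and put $f(x,0)=0$. Then $f$ is additive in $x$ and $f(y,y)=0$. So
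\[
(x,a)(y,b)=(x+y,\,a+b+f(x,y))
\]
makes $L=U\times C$ a loop of exponent two. A direct calculation gives
\begin{equation}\label{calc}
(((x,a)(y,b))(z,c))(y,b)=(x,a)\,(z,\,c+f(y,z)+f(z,y)),
\end{equation}
so $L\in{\bf B}_2$. Define $\pi\colon F\to L$ by $x_i\pi=(e_i,0)$. Then
\[
u\pi=(0,m),\qquad m=\sum_{i=2}^n\bigl(f(e_1,e_i)+f(e_i,e_1)\bigr),
\]
and the components of $m$ indexed by $e_1,\dots,e_n$ are all nonzero. If $\lambda_a$ is conjugate to $\lambda_u$, then $a\pi=(0,m)$, by \eqref{rules} and the case $z=0$ of \eqref{calc}.

Suppose that $a\in\gen{y_1,\dots,y_{n-1}}$, where $y_1,\dots,y_n$ generate $F$. Write $y_j\pi=(v_j,c_j)$. The $v_j$ form a basis of $U$. Let $W$ be the span of $v_1,\dots,v_{n-1}$, let $\ell\colon W\to C$ be linear with $\ell(v_j)=c_j$, and let $C_W$ be the sum of the summands indexed by $W\setminus\{0\}$. The set
\[
\{(v,\ell(v)+c)\mid v\in W,\ c\in C_W\}
\]
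is a subloop of $L$, so it contains $a\pi$. Thus $m\in C_W$. This forces $e_1,\dots,e_n\in W$, a contradiction.
\end{proof}

\begin{thm}\label{wild}
For ${\bf V}={\bf B}$ and for ${\bf V}={\bf B}_2$, and for every $n\ge2$, the automorphism $\theta$ is not tame.
\end{thm}
\begin{proof}
Any tower over $Z$ can be continued to a complete frame whose loop is free on $X$. That frame is isomorphic to $P$ by a unique isomorphism fixing $Z$. We may therefore regard the terms of all towers over $Z$ as subframes of $P$. The involution adjoined to a pair $(p,q)$ is then $p\vee q$.

Proceed as in Corollary \ref{tower}, but use only pairs whose join in $P$ is thin. We obtain a tower with last term $P^*=(G^*,\Omega^*)$. It is the least subframe that contains $Z$ and contains every thin reflection joining two of its points. All involutions of $G^*$ are thin, being conjugate to its generators.

We first show that every elementary automorphism $\varphi$ preserves $P^*$. By minimality, it is enough to prove $Z\varphi^{\pm1}\subset\Omega^*$. Since $\sigma=\lambda_1$ is thin, it lies in $G^*$. So the set $E=\{a\in F\mid a^\pm\in\Omega^*\}$ contains $X\cup\{1\}$. For $a,b\in E$, \eqref{action} and \eqref{rules} show that:

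(i) if $\lambda_b$ is thin, then $\lambda_b\in G^*$ and $ab^{\pm1}\in E$;

(ii) if $\lambda_{a\backslash b}$ is thin, then $a\backslash b\in E$.

Hence $E$ contains every $v\in\gen{X\setminus\{x_i\}}$. Since $n\ge2$, the reflection of any member of a free set of generators is thin, and this applies to $x_i$ and $v\backslash x_i$. Thus $E$ contains $x_iv^{\pm1}$, $vx_i$, $v\backslash x_i$ and $x_i^{-1}$, as required.

It remains to show that $\theta$ does not preserve $P^*$. By (i), $u^{-1}=1w\in E$. The join of the points $(u^{-1})^+$ and $o^-$ of $\Omega^*$ is $\lambda_u$, so by Lemma \ref{thick} they are not joined in $P^*$. The tower can therefore be continued with this pair, which gives
\[
\gen{G^*,\lambda_u}=G^**\gen{\lambda_u}.
\]
Now $\lambda_{x_1}\in G^*$, while its image $\lambda_{x_1\theta}=\lambda_u\lambda_{x_1}\lambda_u$ is not in $G^*$.
\end{proof}

\section{Free Bruck loops}

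Let $p$ be an odd prime and $\Phi$ the free pro-$p$ group on a finite set $X$. It is torsion-free, and its elements have unique square roots. Under Glauberman's operation
\[
a\circ b=(ba^2b)^{1/2}
\]
it is a Bruck loop \cite{Gl}. The equations $x\circ a=c$ and $a\circ x=c$ have the solutions $c\circ a^{-1}$ and $a^{-1}(c\circ a)a^{-1}$. We use the following theorem.

\begin{thm}[Jaikin-Zapirain \cite{JZ}]\label{jz}
Let $H_0\le\Phi$ be the abstract free group on $X$. Suppose that $H_{i+1}=\gen{H_i,B_i}$, where $B_i\le\Phi$ is a finitely generated abelian group and $A_i=H_i\cap B_i$ is a maximal abelian subgroup of $H_i$. Then each natural map $H_i*_{A_i}B_i\to H_{i+1}$ is an isomorphism.
\end{thm}

Form $\Phi\rtimes\gen\sigma$, where the involution $\sigma$ inverts each $x\in X$. Let $K=\{a\in\Phi\mid a^\sigma=a^{-1}\}$. The set $K$ is closed under square roots, and
\begin{equation}\label{polar}
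\sigma^{ab}=\sigma\,ba^2b=\sigma^{a\circ b}\qquad(a,b\in K).
\end{equation}

\begin{lem}\label{chain}
There is a finite or infinite chain $H_0\le H_1\le\cdots$ of $\sigma$-invariant subgroups of $\Phi$, with union $H$, such that:

(a) $H_{i+1}=H_i*_{\gen{y^2}}\gen y$, where $y\in K$ and $\sigma^y=\sigma^g$ for some $g\in H_i$;

(b) $K\cap H$ is a subloop of $(\Phi,\circ)$.
\end{lem}
\begin{proof}
We also maintain that nontrivial elements of $H_i$ have cyclic centralizers, as they do in $H_0$. Take $g\in H_i$ such that $k=\sigma\sigma^g$ has no square root in $H_i$. Let $\gen z$ be the centralizer of $k$ in $H_i$. Then $k=z^{2j+1}$ for some $j$, and $\sigma$ inverts $z$ because it inverts $k$. Put $y=z^{1/2}\in K\setminus H_i$ and $H_{i+1}=\gen{H_i,y}$. This group contains $k^{1/2}$. We have $\sigma^y=\sigma z=\sigma^{gz^{-j}}$, so (a) follows from Theorem \ref{jz}.

Next, $\gen z$ is malnormal in $H_i$. Indeed, if $h\ne1$ and $\gen z\cap\gen z^h\ne1$, then $h$ normalizes $\gen z$. So $1\ne h^2\in\gen z$, and $h$ lies in the centralizer $\gen z$ of $h^2$. Consider $1\ne h\in H_{i+1}$ acting on the tree of the amalgam. By malnormality it fixes at most one edge at each vertex of type $H_i$. If $h$ has fixed vertices, they form a single vertex or a star around one vertex of type $\gen y$. The centralizer of $h$ fixes that vertex, so it is cyclic. If $h$ has no fixed vertex, its centralizer acts faithfully by translations on its axis, and is again cyclic.

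All these groups are countable, so we can order the steps so that $(\sigma\sigma^g)^{1/2}\in H$ for every $g\in H$. Then (b) follows from \eqref{polar} and the formulas for the divisions.
\end{proof}

\begin{thm}\label{bruck}
The subloop of $(\Phi,\circ)$ generated by $X$ is the free Bruck loop on $X$.
\end{thm}
\begin{proof}
Let $L$ be a Bruck loop and $\varphi\colon X\to L$ a map. Let $J$ be the inversion of $L$, so that $JR_bJ=R_b^{-1}$, and put $\Lambda=\{JR_b\mid b\in L\}$. The elements of $\Lambda$ have square $1$, and $\Lambda$ is invariant under conjugation in $\gen\Lambda$, by the Bol identity. Each element of $L$ is fixed by exactly one member of $\Lambda$.

Let $G_i=H_i\rtimes\gen\sigma$. We construct compatible homomorphisms $\rho\colon G_i\to\gen\Lambda$, with $\sigma\rho=J$ and $x\rho=R_{x\varphi}$ for $x\in X$, such that:

(i) $\rho$ takes involutions into $\Lambda$;

(ii) the map $\sigma^h\mapsto1(h\rho)$ from the conjugacy class $\sigma^{G_i}$ to $L$ is well defined.

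The group $G_0$ is the free $2$-group on $\sigma$ and the $\sigma x$, and the centralizer of $\sigma$ in it is $\gen\sigma$. This settles $i=0$.

Given $\rho$ on $G_i$, take $y$ and $g$ as in Lemma \ref{chain}(a). Then $G_{i+1}=G_i*_DD'$, where $D=\gen{\sigma,y^2}$ and $D'=\gen{\sigma,y}$ are infinite dihedral. Put $c=1(g\rho)$. Both $(\sigma y^2)\rho=J^{g\rho}$ and $JR_c^2=J^{R_c}$ lie in $\Lambda$ and fix $c$. So they are equal, and $y^2\rho=R_c^2$. Hence $y\rho=R_c$ extends $\rho$ to $G_{i+1}$. Every involution is conjugate into $G_i$ or $D'$, and $(\sigma y^k)\rho=JR_{c^k}$, so (i) holds.

The formula in (ii) defines an equivariant map on $\sigma^{G_i}$ by induction. It also defines one on $\sigma^{D'}$, because the centralizer of $\sigma$ in $D'$ is $\gen\sigma$. Each involution of $D$ is conjugate in $D$ to $\sigma$ or to $\sigma^g=\sigma^y$. So it lies in both classes, and the two maps agree on it.

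Translating these two maps, we get for each vertex $v$ of the tree of $G_i*_DD'$ a map $f_v$ on a class of involutions of the stabilizer of $v$. At the two ends of an edge, the maps are defined and equal on all involutions fixing that edge. An involution in the domains of $f_u$ and $f_v$ fixes the path from $u$ to $v$, so $f_u$ and $f_v$ agree on it. Thus the $f_v$ combine to an equivariant map on $\sigma^{G_{i+1}}$, which proves (ii).

For $a\in K\cap H$, put $a\psi=1(a\rho)$. Since $\sigma a$ is an involution, (i) gives $a\rho=R_{a\psi}$. By \eqref{polar} and (ii),
\[
(a\circ b)\psi=1(a\rho)(b\rho)=(a\psi)(b\psi).
\]
So $\psi$ is a homomorphism on the subloop $K\cap H\supset X$, and it extends $\varphi$.
\end{proof}

\begin{cor}
Let $p$ be an odd prime. A loop identity holds in all Bruck loops if and only if it holds in $(Q,\circ)$ for all finite $p$-groups $Q$. Free Bruck loops are residually finite and have solvable word problem.
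\end{cor}
\begin{proof}
It suffices to treat finite rank. The continuous homomorphisms from $\Phi$ to finite $p$-groups preserve $\circ$ and separate points. This gives the first claim and residual finiteness. To decide an identity, search in parallel for a derivation from the axioms and for a finite $p$-group in which it fails.
\end{proof}

\section{Open problems}

The construction above does not cover exponents $n\ge3$. There every palindrome in the right translations has order dividing $n$, so relations of Burnside type appear.

\begin{prob}
Describe the free Bol loops of exponent $n\ge3$.
\end{prob}

Theorem \ref{wild} concerns tameness with respect to a fixed free set of generators. We have not determined how large the normal closure of the tame group is.

\begin{prob}
Find generators of $Aut(F(X))$ for finite $X$. Is this group the normal closure of the tame automorphisms?
\end{prob}

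\begin{prob}
Are the free loops of ${\bf B}$ and ${\bf B}_2$ residually finite? Which subloops of free Bruck loops are free?
\end{prob}

\begin{thebibliography}{99}
\bibitem{As} M. Aschbacher, \emph{On Bol loops of exponent 2}, J. Algebra 288 (2005), 99--136.
\bibitem{Br} R. H. Bruck, \emph{A Survey of Binary Systems}, Springer, 1971.
\bibitem{Ca} R. Caserta, \emph{Profinite and $p$-adic analytic Bruck loops as symmetric sections of congruence subgroups}, arXiv:2611.41010.
\bibitem{Gl} G. Glauberman, \emph{On loops of odd order}, J. Algebra 1 (1964), 374--396.
\bibitem{GRRS} A. Grishkov, D. Rasskazova, M. Rasskazova and I. Stuhl, \emph{Free Steiner triple systems and their automorphism groups}, arXiv:1404.5472.
\bibitem{GRS} A. Grishkov, M. Rasskazova and G. Souza dos Anjos, \emph{Free Bol loops of exponent two}, arXiv:2203.00808.
\bibitem{JZ} A. Jaikin-Zapirain, \emph{Free $\mathbb Q$-groups are residually torsion-free nilpotent}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024); arXiv:2212.00402.
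\bibitem{RST} E. Rips, Y. Segev and K. Tent, \emph{A sharply 2-transitive group without a non-trivial abelian normal subgroup}, J. Eur. Math. Soc. 19 (2017), 2895--2910.
\bibitem{Ro} D. A. Robinson, \emph{Bol loops}, Trans. Amer. Math. Soc. 123 (1966), 341--354.
\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem{TZ} K. Tent and M. Ziegler, \emph{Sharply 2-transitive groups}, Adv. Geom. 16 (2016), 131--134.
\end{thebibliography}

\end{document}
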